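\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bC}{\bm C}
\newcommand{\bG}{\bm G}
\newcommand{\bH}{\bm H}
\newcommand{\bI}{\bm I}
\newcommand{\bM}{\bm M}
\newcommand{\bN}{\bm N}
\newcommand{\bP}{\bm P}
\newcommand{\bQ}{\bm Q}
\newcommand{\bR}{\bm R}
\newcommand{\bS}{\bm S}
\newcommand{\bT}{\bm T}
\newcommand{\bU}{\bm U}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\bGam}{\bm\Gamma}
\newcommand{\bDel}{\bm\Delta}
\newcommand{\brho}{\bm\rho}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
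\newcommand{\bx}{\bm x}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\id}{\mathfrak{1}}
\newcommand{\semi}{\mathsf{sc}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\Herm}{\CC^{d\times d}_{\mathsf{herm}}}
\newcommand{\Pval}{\mathsf{P}}
\newcommand{\Dval}{\mathsf{D}}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the semidefinite programming formulas\\ for free operators with matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kunisky (2026) showed that the right spectral edge of $\fX = \bA_0 \otimes \id + \sum_{i=1}^n \bA_i \otimes \mathfrak m_i$, for Hermitian matrices $\bA_i$ and free semicircular or free Rademacher operators $\mathfrak m_i$, is the common value of an explicit primal-dual pair of semidefinite programs (SDPs).
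That proof starts from the nonlinear variational formulas of Lehner (1999) and ends with the strong duality theorem.
We give a short proof that uses neither.
The operator $\fX$ acts on a tree.
The recursion for its Green's function gives a primal feasible point, and the Gram matrices of any test vector give a dual feasible point.
Weak duality then forces the spectral edge and the two values to agree.

The same argument handles all three of Kunisky's pairs of SDPs, and Lehner's formulas follow as corollaries.
We also shorten Kunisky's proof of the phase transition in spiked matrix models, replacing its indirect dual certificate by a geometric series.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Lehner formulas}

Fix $d, n \geq 1$ and matrices $\bA_0, \bA_1, \dots, \bA_n$ in the space $\Herm$ of Hermitian matrices.
We study the top of the spectrum, $\lambda_{\max}(\fX)$, of
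\[
  \fX := \bA_0 \otimes \id + \sum_{i=1}^n \bA_i \otimes \mathfrak m_i .
\]
We call this number $\Lambda_{\semi}$ when the $\mathfrak m_i$ are a free semicircular family and $\Lambda_{\rad}$ when they are a free Rademacher family; both families are constructed in Section~\ref{sec:trees}.
The first number governs the extreme eigenvalues of many Gaussian random matrices \cite{BCSvH24}, and the second those of random lifts of graphs \cite{BC19}.

Lehner expressed both as finite-dimensional optimization problems.
Put $\Phi(\bS) := \sum_{i=1}^n \bA_i \bS \bA_i$ and $f(t) := \frac12(\sqrt{1 + 4t^2} - 1)$, and for $\bZ \succ \bm 0$ put
\begin{align*}
  K_{\semi}(\bZ) &:= \bZ + \bA_0 + \Phi(\bZ^{-1}), \\
  K_{\rad}(\bZ) &:= \bZ + \bA_0 + \sum_{i=1}^n \bZ^{1/2} f(\bZ^{-1/2} \bA_i \bZ^{-1/2}) \bZ^{1/2}.
\end{align*}

\begin{theorem}[Lehner formulas, \cite{Leh99}]
\label{thm:lehner}
We have
\[
  \Lambda_{\semi} = \inf_{\bZ \succ \bm 0} \lambda_{\max}(K_{\semi}(\bZ)), \qquad
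  \Lambda_{\rad} = \inf_{\bZ \succ \bm 0} \lambda_{\max}(K_{\rad}(\bZ)).
\]
Neither infimum changes if $K_{\semi}(\bZ)$, respectively $K_{\rad}(\bZ)$, is required to be a multiple of $\bI$.
\end{theorem}

The main result of Kunisky \cite{Kun26} is that both problems are equivalent to SDPs, although the second is not convex.
Theorem~\ref{thm:lehner} is the starting point there.
Here we prove the SDP formulas directly from the definition of $\fX$, and deduce Theorem~\ref{thm:lehner} afterwards.

\subsection{Main results}

\subsubsection{Semidefinite programming formulations}

We give new proofs of the following three theorems, with no additional hypotheses.
The variable $c$ is real, $\bT$ and $\bR_i$ range over $\CC^{d \times d}$, the matrix $\bGam$ is a Hermitian block matrix with $d \times d$ blocks, and all other variables range over $\Herm$.

\begin{theorem}[Small semicircular SDPs, {\cite[Theorem 1.9]{Kun26}}]
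\label{thm:small}
We have
\begin{align}
  \Lambda_{\semi}
  &= \inf\left\{ c \;:\; \begin{bmatrix} c\bI - \bA_0 - \Phi(\bZ) & \bI \\ \bI & \bZ \end{bmatrix} \succeq \bm 0 \right\} \label{eq:small-p} \\
  &= \max\left\{ \langle \bA_0, \bS \rangle + 2 \Re \Tr \bT \;:\; \begin{bmatrix} \bS & -\bT \\ -\bT^* & \Phi(\bS) \end{bmatrix} \succeq \bm 0, \ \Tr \bS = 1 \right\} \label{eq:small-d} \\
  &= \max\left\{ \langle \bA_0, \bS \rangle + 2 \|\bS^{1/2} \Phi(\bS)^{1/2}\|_* \;:\; \bS \succeq \bm 0, \ \Tr \bS = 1 \right\}. \label{eq:nuclear}
\end{align}
Programs \eqref{eq:small-p} and \eqref{eq:small-d} are Lagrangian duals, and both maxima are attained.
When $\bigcap_{i=1}^n \ker \bA_i = \{\bm 0\}$, the infimum in \eqref{eq:small-p} and the semicircular infimum in Theorem~\ref{thm:lehner} are attained too.
\end{theorem}

\begin{theorem}[Large semicircular SDPs, {\cite[Theorem 1.11]{Kun26}}]
\label{thm:large}
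We have
\begin{align}
  \Lambda_{\semi}
  &= \min\left\{ c \;:\; \bH(c, \bZ) := \begin{bmatrix} c\bI - \bA_0 - \bZ & \bA_1 & \cdots & \bA_n \\ \bA_1 & \bZ & & \bm 0 \\ \vdots & & \ddots & \\ \bA_n & \bm 0 & & \bZ \end{bmatrix} \succeq \bm 0 \right\} \label{eq:large-p} \\
  &= \max\left\{ \langle \bA_0, \bGam^{[0,0]} \rangle - \sum_{i=1}^n \langle \bA_i, \bGam^{[0,i]} + \bGam^{[i,0]} \rangle \;:\;
  \begin{array}{l} \bGam = [\bGam^{[i,j]}]_{i,j=0}^n \succeq \bm 0, \\ \bGam^{[0,0]} = \sum_{i=1}^n \bGam^{[i,i]}, \\ \Tr \bGam^{[0,0]} = 1 \end{array} \right\}. \label{eq:large-d}
\end{align}
These programs are Lagrangian duals, and both optima are attained.
\end{theorem}

\begin{theorem}[Rademacher SDPs, {\cite[Theorem 1.15]{Kun26}}]
\label{thm:rad}
We have
\begin{align}
  \Lambda_{\rad}
  &= \min\left\{ c \;:\; \begin{array}{l} \bM_i := \begin{bmatrix} \bY_i & \bA_i \\ \bA_i & \bY_i + \bZ \end{bmatrix} \succeq \bm 0 \text{ for } i \in [n], \\[1em] \bZ \succeq \bm 0, \quad \bZ + \bA_0 + \sum_{i=1}^n \bY_i \preceq c\bI \end{array} \right\} \label{eq:rad-p} \\
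  &= \max\left\{ \langle \bA_0, \bDel \rangle + \sum_{i=1}^n \langle \bA_i, \bR_i + \bR_i^* \rangle \;:\;
  \begin{array}{l} \bGam_i := \begin{bmatrix} \bS_i & -\bR_i \\ -\bR_i^* & \bT_i \end{bmatrix} \succeq \bm 0 \text{ for } i \in [n], \\[1em] \bS_i + \bT_i = \bDel \text{ for } i \in [n], \\ \bDel - \sum_{i=1}^n \bT_i \succeq \bm 0, \quad \Tr \bDel = 1 \end{array} \right\}. \label{eq:rad-d}
\end{align}
These programs are Lagrangian duals, and both optima are attained.
\end{theorem}

Write $\Lambda$ for the spectral edge and $\Pval$, $\Dval$ for the primal and dual values.
Each proof consists of the three inequalities
\[
  \Pval \leq \Lambda \leq \Dval \leq \Pval .
\]
For the first, we take $c > \Lambda$ and read a primal feasible point off the inverse of $c - \fX$.
For the second, we take a unit vector $\psi$ and sum outer products of its entries, which gives a dual feasible point of value $\langle \psi, \fX\psi \rangle$.
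The third is weak duality.

The saving is largest for Theorem~\ref{thm:rad}.
The proof in \cite{Kun26} needs Lehner's theorem, a functional calculus argument to pass from $K_{\rad}$ to the SDP, an operator inequality or a Riccati iteration for the converse, and Slater's condition on both sides.
The function $f$ enters that route because it solves a quadratic equation satisfied by the Green's function.
But this equation, left unsolved, already gives the constraint $\bM_i \succeq \bm 0$.
Our proof, which is Lemma~\ref{lem:green} together with Section~\ref{sec:rad}, therefore never meets $f$ or the non-convex problem.

\begin{remark}[Prior work]
Lemma~\ref{lem:green} is the classical Green's function recursion on a tree; see \cite[Proposition 2.7]{Kel11} and \cite{ABS20}, and see \cite{Leh99, BC19} for resolvents with matrix coefficients.
Inserting the resolvent into a variational formula is also a known idea \cite{Leh99, PvH25}.
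Watanabe \cite[Section 2]{Wat26} relates the scalar recursion to positive $2 \times 2$ edge matrices and to $f$, in the language of belief propagation.
Splitting a positive matrix on a tree into positive edge blocks is a special case of \cite{AHMR88}, and for $n = 1$ the program \eqref{eq:large-p} is close to Ando's characterization of the numerical radius \cite{And73}.

Our last two inequalities, composed, are a dual form of the operator inequality in the first proof of \cite[Lemma 5.2]{Kun26}, which is credited there to GPT-5.5~Pro.
A direct proof of the upper bound in Lehner's semicircular formula is given in \cite[Section 4.2]{BKNPW26}, and Stojnic \cite{Sto26} approaches that formula through random duality theory.
The dual \eqref{eq:nuclear} has also been derived from Lehner's formula by Sion's minimax theorem, by van Handel (as reported in \cite{Kun26}) and by Collins and Yamagishi \cite{CY26}.
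Our contribution is to read both SDPs directly off the tree, so that the resulting cycle of inequalities replaces both Lehner's theorem and strong duality.
\end{remark}

\subsubsection{Spiked matrix models}

The main application in \cite{Kun26} is a proof by primal and dual certificates of the Baik--Ben~Arous--P\'ech\'e (BBP) transition for $\Lambda_{\semi}$, a result of \cite[Theorem 2.7]{BCSvH24}.
Let $B(\theta) := 2$ for $\theta \leq 1$ and $B(\theta) := \theta + \theta^{-1}$ for $\theta > 1$, and let $\sigma_*^2 := \sup_{\|\bu\| = \|\bx\| = 1} \sum_{i=1}^n |\bu^* \bA_i \bx|^2$.

\begin{theorem}[BBP transition]
\label{thm:bbp}
If $\sum_{i=1}^n \bA_i^2 = \bI$ and $\bA_0 = \theta \bv\bv^*$ with $\theta \geq 0$ and $\|\bv\| = 1$, then
\[
  B(\theta) \leq \Lambda_{\semi} \leq B(\theta) + 2\sigma_* .
\]
\end{theorem}

\noindent
Letting $\sigma_* \to 0$ gives \cite[Theorem 7.4]{Kun26}.
The dual certificate used there is a leading eigenmatrix of an operator with an implicitly tuned parameter.
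In Section~\ref{sec:bbp} we give one in closed form.

\section{Preliminaries}

\subsection{Notation and linear algebra}

We use $[n] := \{1, \dots, n\}$, the identity matrix $\bI$ of size $d$, the inner product $\langle \bS, \bT \rangle := \Tr(\bS^* \bT)$, and the nuclear norm $\|\bT\|_* = \max_{\|\bC\| \leq 1} \Re \Tr(\bC\bT)$.
The map $\Phi$ is self-adjoint for this inner product and preserves positive semidefiniteness.
We need two textbook facts.
The second is used only to rewrite \eqref{eq:small-d} as \eqref{eq:nuclear}.

\begin{proposition}[Positive block matrices, {\cite[Section 1.3]{Bha07}}]
\label{prop:block}
Let $\bM = \left[\begin{smallmatrix} \bS & \bB \\ \bB^* & \bQ \end{smallmatrix}\right]$ be Hermitian.
\begin{enumerate}
\item[(a)] If $\bQ \succ \bm 0$, then $\bM \succeq \bm 0$ if and only if $\bS \succeq \bB \bQ^{-1} \bB^*$.
\item[(b)] If $\bS, \bQ \succeq \bm 0$, then $\bM \succeq \bm 0$ if and only if $\bB = \bS^{1/2} \bC \bQ^{1/2}$ for some $\bC$ with $\|\bC\| \leq 1$.
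\end{enumerate}
\end{proposition}

\subsection{Convex optimization}

Each of our primal programs minimizes $c$ subject to constraints $\bM_k \succeq \bm 0$, where the $\bM_k$ are affine in the primal variables.
Its Lagrangian, $c - \sum_k \langle \bGam_k, \bM_k \rangle$ with multipliers $\bGam_k \succeq \bm 0$, is also affine in those variables.
So the Lagrangian dual maximizes the constant term over the multipliers for which the linear part vanishes.
Since $\langle \bGam_k, \bM_k \rangle \geq 0$ at feasible points, $\Dval \leq \Pval$.
This is all the duality theory we use.

\subsection{Operators on trees}
\label{sec:trees}

In the semicircular case, let $W$ be the set of all finite words in the alphabet $[n]$, including the empty word $\emp$.
In the Rademacher case, let $W$ consist of the words in which no two adjacent letters are equal.
In both cases $W$ is a tree rooted at $\emp$, with an edge labeled $i$ between $w$ and its child $iw$ whenever $iw \in W$.

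Let $\mathfrak m_i$ be the adjacency operator on $\ell^2(W)$ of the edges labeled $i$.
In the first case, $\ell^2(W)$ is the full Fock space and $\mathfrak m_i$ is the sum of the $i$th creation and annihilation operators.
In the second, $W$ is the group $(\ZZ/2\ZZ)^{*n}$ and $\mathfrak m_i$ is left multiplication by its $i$th generator.
These are the standard realizations of the two families, as in \cite{Leh99, Kun26}.
(Any other realization with a faithful state generates an isomorphic $C^*$-algebra and gives the same $\Lambda$; see \cite[Lecture 4]{NS06}.)

Thus $\fX$ acts on square-summable families $\psi = (\psi_w)_{w \in W}$ of vectors in $\CC^d$.
For a unit vector $\psi$, set $\brho := \sum_w \psi_w \psi_w^*$, so that $\Tr \brho = 1$.
The edge $\Lambda$ is the supremum over such $\psi$ of
\begin{equation}
  \label{eq:form}
  \langle \psi, \fX\psi \rangle = \langle \bA_0, \brho \rangle + 2 \Re \sum_{i, w \,:\, iw \in W} \psi_w^* \bA_i \psi_{iw}.
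\end{equation}
Every word other than $\emp$ has exactly one parent, so
\begin{equation}
  \label{eq:parent}
  \psi_\emp \psi_\emp^* + \sum_{i, w \,:\, iw \in W} \psi_{iw} \psi_{iw}^* = \brho .
\end{equation}
All of these sums converge absolutely.

\begin{lemma}[Green's function recursion]
\label{lem:green}
For each $c > \Lambda$ there are matrices $\bG_w \succ \bm 0$, $w \in W$, with
\begin{equation}
  \label{eq:green}
  \bG_w^{-1} = c\bI - \bA_0 - \sum_{i \,:\, iw \in W} \bA_i \bG_{iw} \bA_i .
\end{equation}
They satisfy $\bG_w = \bG_\emp$ in the semicircular case and $\bG_{iw} = \bG_i$ in the Rademacher case.
\end{lemma}

\begin{proof}
Let $\fH_w$ be the compression of $c - \fX$ to the branch $W_w$ consisting of $w$ and its descendants.
Then $\fH_w \succeq c - \Lambda > 0$, so $\fH_w$ has a positive definite inverse.
Let $\bG_w \succ \bm 0$ be the $(w,w)$ block of this inverse.

Given $\bx \in \CC^d$, solve $\fH_w \psi = \bx \otimes \delta_w$, so that $\psi_w = \bG_w \bx$.
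The branch $W_{iw}$ is joined to the rest of $W_w$ only by the edge from $iw$ to $w$.
On that branch the equation therefore reads $\fH_{iw}(\psi|_{W_{iw}}) = \bA_i \psi_w \otimes \delta_{iw}$, which gives $\psi_{iw} = \bG_{iw} \bA_i \psi_w$.
At $w$ the equation reads
\[
  \bx = (c\bI - \bA_0)\psi_w - \sum_{i \,:\, iw \in W} \bA_i \psi_{iw}
      = \Big(c\bI - \bA_0 - \sum_{i \,:\, iw \in W} \bA_i \bG_{iw} \bA_i\Big) \bG_w \bx ,
\]
which is \eqref{eq:green}.
Finally, deleting the suffix $w$ is an isomorphism of labeled rooted trees $W_w \to W_\emp$ in the semicircular case, and $W_{iw} \to W_i$ in the Rademacher case.
\end{proof}

\section{Semidefinite programs for semicircular operators}
\label{sec:sc}

By Proposition~\ref{prop:block}(a), for $\bZ \succ \bm 0$,
\begin{equation}
  \label{eq:equiv}
  K_{\semi}(\bZ) \preceq c\bI
  \iff (c, \bZ^{-1}) \text{ is feasible for \eqref{eq:small-p}}
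  \iff (c, \bZ) \text{ is feasible for \eqref{eq:large-p}}.
\end{equation}
For every $c > \Lambda_{\semi}$, Lemma~\ref{lem:green} says that $K_{\semi}(\bG_\emp^{-1}) = c\bI$.
Hence $\Pval \leq \Lambda_{\semi}$ for both programs.

\subsection{Small SDPs: Proof of Theorem~\ref{thm:small}}

\begin{proof}
Given a unit vector $\psi$, set $\bT := \sum_{i,w} \psi_{iw} \psi_w^* \bA_i$.
By \eqref{eq:parent},
\[
  \begin{bmatrix} \brho & -\bT \\ -\bT^* & \Phi(\brho) \end{bmatrix}
  = \begin{bmatrix} \psi_\emp \\ \bm 0 \end{bmatrix} \begin{bmatrix} \psi_\emp \\ \bm 0 \end{bmatrix}^*
  + \sum_{i,w} \begin{bmatrix} \psi_{iw} \\ -\bA_i \psi_w \end{bmatrix} \begin{bmatrix} \psi_{iw} \\ -\bA_i \psi_w \end{bmatrix}^* \succeq \bm 0 .
\]
So $(\brho, \bT)$ is feasible for \eqref{eq:small-d}, with value $\langle \psi, \fX\psi \rangle$ by \eqref{eq:form}.
Thus $\Lambda_{\semi} \leq \Dval$.
The Lagrangian of \eqref{eq:small-p} with multiplier $\left[\begin{smallmatrix} \bS & -\bT \\ -\bT^* & \bU \end{smallmatrix}\right] \succeq \bm 0$ is
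\[
  \langle \bA_0, \bS \rangle + 2\Re\Tr\bT + c(1 - \Tr\bS) + \langle \Phi(\bS) - \bU, \bZ \rangle .
\]
So its dual is \eqref{eq:small-d}, and $\Dval \leq \Pval$.
All three numbers are therefore equal.
By Proposition~\ref{prop:block}(b), the feasible $\bT$ for a given $\bS$ are the matrices $\bS^{1/2} \bC \Phi(\bS)^{1/2}$ with $\|\bC\| \leq 1$, and maximizing over $\bC$ gives \eqref{eq:nuclear}.

The maxima are attained because the feasible sets are compact.
If $\bigcap_i \ker \bA_i = \{\bm 0\}$, then $\Phi(\bI) \succ \bm 0$.
Primal feasible points have $\bZ \succeq \bm 0$ and $\langle \Phi(\bI), \bZ \rangle = \Tr \Phi(\bZ) \leq \Tr(c\bI - \bA_0)$, so those with $c \leq \Lambda_{\semi} + 1$ form a compact set, and there is a minimizer $(\Lambda_{\semi}, \bZ)$.
If $\bZ\bx = \bm 0$, then the positive semidefinite matrix in \eqref{eq:small-p} has zero quadratic form at $(\bm 0, \bx)$ and so annihilates this vector, which forces $\bx = \bm 0$.
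Hence $\bZ \succ \bm 0$.
By \eqref{eq:equiv}, $\bZ^{-1}$ then minimizes $\lambda_{\max}(K_{\semi}(\cdot))$.
\end{proof}

\subsection{Large SDPs: Proof of Theorem~\ref{thm:large}}

\begin{proof}
Given a unit vector $\psi$, let $\bu_w$ be the column vector with blocks $\psi_w, -\psi_{1w}, \dots, -\psi_{nw}$.
Let $\bGam \succeq \bm 0$ be $\sum_w \bu_w \bu_w^*$ with $\psi_\emp \psi_\emp^*$ added to its $[1,1]$ block.
By \eqref{eq:parent}, $\bGam^{[0,0]} = \brho = \sum_{i=1}^n \bGam^{[i,i]}$.
So $\bGam$ is feasible for \eqref{eq:large-d}, with value $\langle \psi, \fX\psi \rangle$ by \eqref{eq:form}.
Thus $\Lambda_{\semi} \leq \Dval$.
The Lagrangian $c - \langle \bGam, \bH(c, \bZ) \rangle$ equals
\[
  \langle \bA_0, \bGam^{[0,0]} \rangle - \sum_{i=1}^n \langle \bA_i, \bGam^{[0,i]} + \bGam^{[i,0]} \rangle
  + c(1 - \Tr\bGam^{[0,0]}) + \Big\langle \bGam^{[0,0]} - \sum_{i=1}^n \bGam^{[i,i]}, \bZ \Big\rangle ,
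\]
so the dual of \eqref{eq:large-p} is \eqref{eq:large-d}, and $\Dval \leq \Pval$.
Both optima are attained by compactness, since feasible points have $\bm 0 \preceq \bZ \preceq c\bI - \bA_0$ and $\Tr\bGam = 2$.
\end{proof}

\section{Semidefinite programs for Rademacher operators}
\label{sec:rad}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
\emph{Step 1: $\Pval \leq \Lambda_{\rad}$.}
Let $c > \Lambda_{\rad}$, and set $\bZ := \bG_\emp^{-1} \succ \bm 0$ and $\bY_i := \bA_i \bG_i \bA_i \succeq \bm 0$.
The recursion \eqref{eq:green} at $\emp$ and at the one-letter word $i$ gives
\[
  \bZ = c\bI - \bA_0 - \sum_{j=1}^n \bY_j, \qquad \bG_i^{-1} = c\bI - \bA_0 - \sum_{j \neq i} \bY_j = \bY_i + \bZ .
\]
That is,
\begin{equation}
  \label{eq:tight}
  \bZ + \bA_0 + \sum_{i=1}^n \bY_i = c\bI, \qquad \bY_i = \bA_i (\bY_i + \bZ)^{-1} \bA_i .
\end{equation}
By Proposition~\ref{prop:block}(a), this point is feasible for \eqref{eq:rad-p}.

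\medskip\noindent
\emph{Step 2: $\Lambda_{\rad} \leq \Dval$.}
Given a unit vector $\psi$, set $\bDel := \brho$ and
\[
  \bGam_i = \begin{bmatrix} \bS_i & -\bR_i \\ -\bR_i^* & \bT_i \end{bmatrix}
  := \sum_{w \,:\, iw \in W} \begin{bmatrix} \psi_w \\ -\psi_{iw} \end{bmatrix} \begin{bmatrix} \psi_w \\ -\psi_{iw} \end{bmatrix}^* \succeq \bm 0 .
\]
Every word lies on exactly one edge labeled $i$, so $\bS_i + \bT_i = \bDel$.
By \eqref{eq:parent}, $\bDel - \sum_i \bT_i = \psi_\emp \psi_\emp^* \succeq \bm 0$.
So this point is feasible for \eqref{eq:rad-d}, with value $\langle \psi, \fX\psi \rangle$ by \eqref{eq:form}.

\medskip\noindent
\emph{Step 3: $\Dval \leq \Pval$.}
The Lagrangian of \eqref{eq:rad-p}, with multipliers $\bGam_i, \bU, \bDel \succeq \bm 0$, is
\begin{align*}
  &c - \sum_i \langle \bGam_i, \bM_i \rangle - \langle \bU, \bZ \rangle - \Big\langle \bDel,\, c\bI - \bZ - \bA_0 - \sum_i \bY_i \Big\rangle \\
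  &\qquad = \langle \bA_0, \bDel \rangle + \sum_i \langle \bA_i, \bR_i + \bR_i^* \rangle \\
  &\qquad\qquad + c(1 - \Tr\bDel) + \sum_i \langle \bDel - \bS_i - \bT_i, \bY_i \rangle + \Big\langle \bDel - \sum_i \bT_i - \bU, \bZ \Big\rangle .
\end{align*}
Setting the linear part to zero and eliminating $\bU$ gives \eqref{eq:rad-d}, whose constraints already imply $\bDel \succeq \bm 0$.
So the programs are dual, and $\Dval \leq \Pval$.

Both optima are attained by compactness, since feasible points have $\bm 0 \preceq \bZ, \bY_i \preceq c\bI - \bA_0$ and $\Tr\bGam_i = 1$.
\end{proof}

\section{Recovering the Lehner formulas: Proof of Theorem~\ref{thm:lehner}}

The SDP theorems are now proved.
To identify their values with Lehner's infima, it remains to solve the second equation in \eqref{eq:tight}.
The solution is known (see \cite{FL96} and \cite[Proposition 5.3]{Kun26}), and we include a short proof.

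\begin{lemma}
\label{lem:riccati}
For Hermitian $\bA$ and $\bZ \succ \bm 0$, the equation $\bY = \bA(\bY + \bZ)^{-1}\bA$ has exactly one solution $\bY \succeq \bm 0$, namely $\bZ^{1/2} f(\bZ^{-1/2} \bA \bZ^{-1/2}) \bZ^{1/2}$.
\end{lemma}

\begin{proof}
Multiplying on both sides by $\bZ^{-1/2}$, we may assume $\bZ = \bI$.
Since $f(t)$ is the non-negative root of $y(1 + y) = t^2$, the matrix $f(\bA)$ is a solution.
Conversely, let $\bY \succeq \bm 0$ be a solution and put $\bN := (\bI + \bY)^{-1}$.
Then $\bI - \bN = \bN\bY = (\bN\bA)^2$, so $\bN$ commutes with $\bN\bA$, and hence with $\bA$.
Therefore $\bY(\bI + \bY) = \bA^2$, and $\bY = f(\bA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lehner}]
Let $K$ be $K_{\semi}$ or $K_{\rad}$.
For any $\bZ \succ \bm 0$, the number $c = \lambda_{\max}(K(\bZ))$ is the value of a primal feasible point.
In the semicircular case this is \eqref{eq:equiv}.
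In the Rademacher case, take $\bY_i$ to be the solution in Lemma~\ref{lem:riccati} for $\bA = \bA_i$ and apply Proposition~\ref{prop:block}(a).
Hence $\lambda_{\max}(K(\bZ)) \geq \Pval = \Lambda$.

Conversely, for each $c > \Lambda$ we have $K(\bG_\emp^{-1}) = c\bI$.
This is Lemma~\ref{lem:green} in the semicircular case, and \eqref{eq:tight} with Lemma~\ref{lem:riccati} in the Rademacher case.
\end{proof}

\section{Application to spiked matrix models: Proof of Theorem~\ref{thm:bbp}}
\label{sec:bbp}

\begin{proof}
Put $\bP := \bv\bv^*$.
Since $\Phi(\bI) = \bI$, the map $\Phi$ preserves traces.
For $0 < \beta < 1$, let
\[
  \bS := (1 - \beta^2) \sum_{k \geq 0} \beta^{2k} \Phi^k(\bP), \qquad \bT := \beta\,\Phi(\bS).
\]
These are the matrices that the proof of Theorem~\ref{thm:small} attaches to the unit vector $\psi_{i_k \cdots i_1} = \sqrt{1 - \beta^2}\,\beta^k \bA_{i_k} \cdots \bA_{i_1} \bv$, but we can also check them directly.
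We have $\bS \succeq \bm 0$, $\Tr\bS = 1$, and $\bS = (1 - \beta^2)\bP + \beta^2 \Phi(\bS)$, so
\[
  \begin{bmatrix} \bS & -\bT \\ -\bT^* & \Phi(\bS) \end{bmatrix}
  = (1 - \beta^2) \begin{bmatrix} \bP & \bm 0 \\ \bm 0 & \bm 0 \end{bmatrix}
  + \begin{bmatrix} \beta^2 & -\beta \\ -\beta & 1 \end{bmatrix} \otimes \Phi(\bS) \succeq \bm 0 .
\]
By \eqref{eq:small-d}, $\Lambda_{\semi} \geq \theta(1 - \beta^2) + 2\beta$.
Taking $\beta = \theta^{-1}$ if $\theta > 1$, and $\beta \to 1$ otherwise, gives $\Lambda_{\semi} \geq B(\theta)$.

For the upper bound we use the same kind of certificate as \cite{BCSvH24, Kun26}.
Let $\beta := 1/\max\{1, \theta\}$ and $\bZ := \sigma_*^{-1}\bP + \beta\bI$, noting that $\sigma_* > 0$.
By the definition of $\sigma_*$ we have $\Phi(\bP) \preceq \sigma_*^2 \bI$, so $\Phi(\bZ) \preceq (\sigma_* + \beta)\bI$.
Also
\[
  \theta\bP + \bZ^{-1} \preceq (\theta + \sigma_*)\bP + \beta^{-1}(\bI - \bP) \preceq (\beta^{-1} + \sigma_*)\bI .
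\]
Adding these bounds gives $K_{\semi}(\bZ^{-1}) \preceq (\beta + \beta^{-1} + 2\sigma_*)\bI = (B(\theta) + 2\sigma_*)\bI$, and Theorem~\ref{thm:lehner} completes the proof.
\end{proof}

\end{document}
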